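\documentclass[a4paper,12pt]{article}
\usepackage{latexsym,amsmath,amssymb,geometry,enumerate}

\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\bGamma}{\boldsymbol{\Gamma}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Proof}{\noindent\textbf{Proof }}
\newcommand{\sqbox}{\hfill$\Box$\medskip}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Corollary}[theorem]{Corollary}

\begin{document}
\title{Arrays and Thin Structures\\ in Cubical $\omega$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that every thin element of a cubical $\omega$-category
with connections is the composite of two explicit arrays of identities
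and connections. The number two is best possible in every dimension
$n\ge2$, which answers a question of Higgins. One array is enough in
$\omega$-groupoids, and it is enough for all free $\omega$-categories
precisely when $n\le3$. It is also shown that a thin structure can be
obtained without assuming any law for the composite of two connections.
\end{abstract}

\section*{Introduction}

\noindent The theory of thin elements in cubical $\omega$-categories
rests on two results. The first says that the thin elements are the
composites of identities $\eps_ia$ and connections $\Gamma^\alpha_ia$
\cite[Theorem 2.8]{H05}, \cite[Section 9]{ABS}. The second says that a
set of connections is equivalent to a \emph{thin structure}, that is, a
choice of fillers for commutative shells compatible with identities and
compositions \cite[Theorem 3.1]{H05}. They go back to \cite{BH81} for
$\omega$-groupoids and to \cite{Sp,BM} in dimension 2. We strengthen
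both.

The composites in Higgins's proof of the first result are nested to a
depth which grows with the dimension, and he asked whether a single
rectangular array would always do \cite[Section 2, Remark 1]{H05}. The
other problem raised in that paper, on cubical $T$-complexes, was
solved by Steiner \cite{St}. We know of no later work on the question
of arrays; the result is used in its original form in \cite{L}, for
example.

Our main theorem is that \emph{two} arrays, each of size
$3\times\cdots\times3\times1$, suffice in all dimensions and without
any hypothesis (Theorem \ref{T:two}). This gives a closed formula for
the thin structure in terms of the connections. One array does not
suffice in any dimension $n\ge2$, and for $n\ge4$ it does not suffice
even in free $\omega$-categories (Theorem \ref{T:sharp}). For $n\le3$
we determine exactly which thin elements need only one array (Theorem
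\ref{T:low}). In $\omega$-groupoids all of them do (Theorem
\ref{T:gpd}); the usual description there allows negatives of
connections among the factors \cite{BH81}, \cite[Section 12]{B}, and
these turn out to be unnecessary.

In the last section we discard the two laws which govern
$\Gamma^\alpha_i\Gamma^\beta_j$. Operations satisfying the remaining
laws need not be connections, but they still determine a thin structure
in all dimensions (Theorem \ref{T:pre}). As a consequence, a thin
structure in dimension $n$ amounts to $n-1$ independent choices.

\section{Arrays and cellular maps}

Until Section 4, $\C$ is a cubical $\omega$-category with connections,
subject to the laws (2.1)--(2.7) of \cite{ABS}. By the main theorem of
that paper, the cubical nerve $\lambda$ is an equivalence from globular
$\omega$-categories to such objects. Elements $\eps_ia$ and
$\Gamma_i^\alpha a$ will be called \emph{degenerate}. Following
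\cite{H05}, for $x\in\C_n$ we put
$$\psi_jx=\Gamma_j^+\del_{j+1}^-x\circ_{j+1}x\circ_{j+1}
\Gamma_j^-\del_{j+1}^+x,\qquad \Psi=\psi_1\psi_2\ldots\psi_{n-1},$$
and call $x$ \emph{thin} if $\Psi x\in\im\eps_1$. We need the following
facts from Sections 1 and 2 of \cite{H05}.
\begin{enumerate}[(H1)]
\item The thin elements are the composites of degenerate elements.
\item An element $x$ is determined by its shell (the family of its
faces $\del_i^\alpha x$) together with $\Psi x$. Thin elements with the
same shell are equal.
\item The $n$-shells form the top level $\square\C_{n-1}$ of a cubical
$n$-category with connections which agrees with $\C$ in lower
dimensions, and taking shells is a morphism. The thin elements of
$\square\C_{n-1}$ are the \emph{commutative} shells.
\item For $1\le j<n$,
$$x=(\eps_j\del_j^-x\circ_{j+1}\Gamma_j^+\del_{j+1}^+x)\circ_j\psi_jx
\circ_j(\Gamma_j^-\del_{j+1}^-x\circ_{j+1}\eps_j\del_j^+x).$$
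\end{enumerate}
A cubical $m$-category can be extended to an $\omega$-category by
adjoining shells repeatedly, so it needs no separate treatment.

It is convenient to write elements as if they were functions on $I^n$,
where $I=[0,1]$. Thus $\del_i^-$ and $\del_i^+$ substitute $0$ and $1$
for the $i$th variable, $\eps_i$ introduces a dummy variable, and
$\Gamma_i^+$ and $\Gamma_i^-$ substitute the minimum $t_i\wedge t_{i+1}$
and the maximum $t_i\vee t_{i+1}$. A composite $f:I^n\to I^m$ of the
corresponding maps is a \emph{cubical map}. For $x\in\C_m$ the element
$xf\in\C_n$ depends only on the function $f$; it is degenerate if $m<n$,
and also if $m=n$ and $f$ is not the identity. These facts follow from
the canonical form of \cite{GM}.

A \emph{grid} is a product $Q=[0,m_1]\times\cdots\times[0,m_n]$ divided
into unit cells. An \emph{array} $a$ on $Q$ assigns an element of $\C_k$
to each $k$-cell, compatibly with faces. Its \emph{entries} are its
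values on the $n$-cells, and their composite is written $[a]$. The faces
of $[a]$ are the composites of the restrictions of $a$ to the faces of
$Q$. An array is \emph{degenerate} if all its entries are, and the
composite of a degenerate array is called \emph{array-thin}.

A continuous map of grids $f:Q'\to Q$ is \emph{cellular} if its
restriction to each cell is, up to translations, a cubical map into a
cell. Substituting $f$ in an array $a$ on $Q$ then gives an array $af$
on $Q'$. Its entries fit together because $f$ is continuous.

\begin{lemma}\label{L:ends}
If $y\in\C_n$ is thin and $\del_j^\alpha y\in\im\eps_1$ for all $j\ge2$
and both signs $\alpha$, then $\del_1^-y=\del_1^+y$.
\end{lemma}

\Proof The condition on faces holds for elements of $\im\eps_1$ and is
preserved by composition. Since
$\Gamma_j^\alpha\eps_1=\eps_1\Gamma_{j-1}^\alpha$ for $j\ge2$, it passes
from $y$ to $y'=\psi_2\ldots\psi_{n-1}y$. Hence $y'=\psi_1y'=\Psi y$,
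which lies in $\im\eps_1$. But $\del_1^\alpha y'=\Psi\del_1^\alpha y$,
so $\Psi\del_1^-y=\Psi\del_1^+y$. The elements $\del_1^\pm y$ have the
same shell by hypothesis, and (H2) applies. \sqbox

\section{Thin elements as composites of two arrays}

For $s\in I$ and $t\in[0,3]$ put
$$m(s,t)=\begin{cases}s\wedge t&(0\le t\le1),\\ s&(1\le t\le2),\\
s\vee(t-2)&(2\le t\le3),\end{cases}\qquad
\sigma(t)=\begin{cases}0&(0\le t\le1),\\ t-1&(1\le t\le2),\\
1&(2\le t\le3).\end{cases}$$
On the grid $I\times[0,3]^n$, with coordinates $(c,t_1,\ldots,t_n)$,
define
$$s_0=c,\qquad s_j=\sigma(t_j),\qquad f_j=m(s_{j-1},t_j)\qquad
(1\le j\le n).$$
On any one cell the variable $t_j$ occurs in at most one of $f_j$ and
$s_j$, so $F=(f_1,\ldots,f_n)$ is a cellular map to $I^n$.

\begin{lemma}\label{L:straight}
Let $x\in\C_n$ and $0\le k\le n$. The array
$x(f_1,\ldots,f_k,u_{k+1},\ldots,u_n)$ on
$I\times[0,3]^k\times I^{n-k}$ has composite $\eps_1x$.
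\end{lemma}

\Proof This is trivial for $k=0$. For $k>0$, the three entries on a line
in the direction of $t_k$ are obtained from
$\Gamma_k^+x,\ \eps_{k+1}x,\ \Gamma_k^-x$ by substituting one and the
same cubical map $(f_1,\ldots,f_{k-1},s_{k-1})$ for the first $k$
variables. Such a substitution preserves composition in the later
directions. As $\Gamma_k^+x\circ_{k+1}\Gamma_k^-x=\eps_kx$, composing
along all these lines gives the array for $k-1$. \sqbox

For $c=0,1$ let $L_c$ and $U_c$ be the $n$-dimensional arrays obtained
from $xF$ by fixing $c$ and restricting $t_n$ to $[0,1]$ and to $[2,3]$
respectively. Put
$$\bigl(A(x),B(x)\bigr)=\begin{cases}(L_0,U_1)&\text{if $n$ is odd},\\
(L_1,U_0)&\text{if $n$ is even}.\end{cases}$$
For example, when $n=2$, with direction 1 running downwards,
$$A(x)=\begin{bmatrix}\eps_2\del_2^-x\\ \Gamma_1^+\del_1^+x\\
\eps_1\del_1^+x\end{bmatrix},\qquad
B(x)=\begin{bmatrix}\eps_1\del_1^-x\\ \Gamma_1^-\del_1^-x\\
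\eps_2\del_2^+x\end{bmatrix}.$$

\begin{theorem}\label{T:two}
Let $\C$ be a cubical $\omega$-category with connections and let
$x\in\C_n$, $n\ge1$. The arrays $A(x)$ and $B(x)$ are degenerate and
depend only on the shell of $x$. The element $x$ is thin if and only if
$$x=[A(x)]\circ_n[B(x)].$$
\end{theorem}

\Proof Fix $c\in\{0,1\}$ and suppose that $F$ is the identity on some
$n$-cell. For each $j$, either $t_j\in[0,1]$ and $s_{j-1}=1$ on this
cell, or $t_j\in[2,3]$ and $s_{j-1}=0$. In both cases $s_j=1-s_{j-1}$,
so $s_{n-1}\equiv c+n-1\pmod2$. For the value of $c$ used in $A(x)$ this
forces $t_n\in[2,3]$, and for that used in $B(x)$ it forces
$t_n\in[0,1]$. So every entry of $A(x)$ and $B(x)$ is obtained from a
proper face of $x$ by applying identities and connections. This proves
the first assertion and, by (H1), the sufficiency of the equation.

By Lemma \ref{L:straight}, $[xF]=\eps_1x$. The entries with
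$1\le t_n\le2$ are identities in the direction of $t_n$, and therefore
\begin{equation}\label{E:LU}
x=[L_0]\circ_n[U_0]=[L_1]\circ_n[U_1].
\end{equation}
It remains to prove that $[L_0]=[L_1]$ when $x$ is thin.

Restrict $xF$ to $t_j=0$ or $t_j=3$, and to a single cell, of any
dimension, in the variables $t_{j+1},\ldots,t_n$. Since $f_j$ and $s_j$
are now constant, the result has the form
$z(f_1,\ldots,f_{j-1},u_j,u_{j+1},\ldots)$ for some element $z$, and its
composite is $\eps_1z$ by Lemma \ref{L:straight}. The set $\im\eps_1$ is
closed under all compositions, so we may draw two conclusions.
\begin{enumerate}[(a)]
\item Corresponding faces of $[L_0]$ and $[L_1]$ are equal, except
possibly the faces $\del_n^+$.
\item If $y\in\C_n$ is the composite of the restriction of $xF$ to
$t_n=1$, then $\del_j^\alpha y\in\im\eps_1$ for $j\ge2$.
\end{enumerate}
Now let $x$ be thin. The elements $y$, $[L_0]$ and $[L_1]$ are
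composites of degenerate elements and copies of $x$, so they are thin.
By (b) and Lemma \ref{L:ends},
$$\del_n^+[L_0]=\del_1^-y=\del_1^+y=\del_n^+[L_1].$$
With (a), this shows that $[L_0]$ and $[L_1]$ have the same shell. They
are equal by (H2). \sqbox

The same formulae define degenerate arrays $A(\s)$, $B(\s)$ in $\C$ for
every $n$-shell $\s$.

\begin{Corollary}
An $n$-shell $\s$ is commutative if and only if
$\del_n^+[A(\s)]=\del_n^-[B(\s)]$. In that case its thin filler is
$[A(\s)]\circ_n[B(\s)]$.
\end{Corollary}

\Proof Take $x=\s$ in $\square\C_{n-1}$. If $\s$ is commutative, the
theorem gives the equation and shows that $[A(\s)]\circ_n[B(\s)]$ has
shell $\s$. Conversely, the equation says that
$\del_n^+[L_0]=\del_n^+[L_1]$. By (a) the shells $[L_0]$ and $[L_1]$ are
then equal, and \eqref{E:LU} expresses $\s$ as a composite of degenerate
shells. \sqbox

We now show that both arrays are needed. The argument is a cohomological
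form of the degree argument familiar from Sperner's lemma. A
\emph{weight} of degree $k\ge1$ on $\C$ is a function
$w:\C_k\to\mathbb N=\{0,1,\ldots\}$ which vanishes on degenerate
elements, is additive for all the compositions, and satisfies
$$\sum_i(-1)^i\bigl(w(\del_i^+z)-w(\del_i^-z)\bigr)=0\qquad
(z\in\C_{k+1}).$$

\begin{prop}\label{P:cup}
Divide $\{1,\ldots,n\}$ into consecutive blocks $J_1,\ldots,J_r$, and
let $w_l$ be a weight of degree $k_l=|J_l|$. Suppose that $x\in\C_n$ and
that, for each $l$, $w_l$ is $1$ on the $k_l$-dimensional faces of $x$
whose set of directions is $J_l$ and $0$ on the others. Then $x$ is not
array-thin.
\end{prop}

\Proof First, if a weight $w$ of degree $k$ vanishes on all
$k$-dimensional faces of $z\circ_iz'$, it vanishes on those of $z$ and
$z'$. For faces containing direction $i$ this holds because $w$ is
additive and non-negative. Faces of $\del_i^-z$ and $\del_i^+z'$ are
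faces of the composite. A face of $\del_i^+z$ is joined to a face of
$\del_i^-z$ by a $(k+1)$-dimensional face of $z$, and the displayed
relation deals with it.

Let $x=[a]$, where $a$ is an array on $Q=Q_1\times\cdots\times Q_r$, the
factors corresponding to the blocks. Let $R_l$ be the inverse image in
$Q$ of the boundary $\del Q_l$. By the first paragraph, the cellular
cocycle $w_la$ vanishes on $R_l$. Its sum over a face of $Q$ parallel to
$Q_l$ is $1$, so it generates $H^{k_l}(Q,R_l)\cong\mathbb Z$. By the
K\"unneth theorem the cup product of these $r$ cocycles generates
$H^n(Q,\del Q)$. Hence $w_1\cup\cdots\cup w_r$ is non-zero on some entry
of $a$. Here the product is given by Serre's formula \cite{Se}
$$(u\cup v)(z)=\sum_S\pm\,u(z_S)\,v(z^S),$$
where $S$ runs over the sets of $\deg u$ directions, $z_S$ is obtained by
putting $t_j=0$ for $j\notin S$, and $z^S$ by putting $t_j=1$ for
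$j\in S$.

If $z$ is degenerate, so is one of $z_S$, $z^S$. This is clear unless
$z=\Gamma_i^\alpha b$ and $S$ contains just one of $i,i+1$; and then
$z_S$ has a dummy variable if $\alpha=+$, while $z^S$ has one if
$\alpha=-$. By induction on $r$, the product $w_1\cup\cdots\cup w_r$
vanishes on degenerate elements, so $a$ is not degenerate. \sqbox

A globular $\omega$-category is \emph{free} if it is built by freely
adjoining cells dimension by dimension, that is, if it is generated by a
computad. It is a \emph{free $k$-category} if the generators have
dimension at most $k$.

\begin{theorem}\label{T:sharp}
\begin{enumerate}[\rm(i)]
\item For every $n\ge2$ the nerve of the ordered set $\{0<1\}^n$ contains
a thin $n$-cube which is not array-thin.
\item For every $n\ge4$ the nerve of some free $(n-2)$-category contains
a thin $n$-cube which is not array-thin.
\end{enumerate}
\end{theorem}

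\Proof (i) The $k$-cubes are the monotone maps
$\{0,1\}^k\to\{0,1\}^n$, and they are all thin for $k\ge2$. Apply
Proposition \ref{P:cup} to the identity map, with $J_l=\{l\}$ and with
$w_l$ the increase of the $l$th coordinate along an edge.

(ii) For $k\ge2$ let $X_k$ be free on one object and one $k$-cell. The
$m$-cubes of $\lambda X_k$ are the $\mathbb N$-valued cellular
$k$-cocycles on $I^m$, and the bijection $(\lambda X_k)_k\to\mathbb N$
is a weight. Put $X=X_2\times X_{n-2}$. In an $\omega$-category with
only one $0$-cell and one $1$-cell, composition over the $0$-cell is
commutative, by the Eckmann--Hilton argument, and is a morphism of
$\omega$-categories. So binary products and coproducts agree among such
$\omega$-categories, and $X$ is free on one object, one $2$-cell and one
$(n-2)$-cell.

Let $a\in(\lambda X_2)_2$ and $b\in(\lambda X_{n-2})_{n-2}$ have weight
$1$, and put
$$x=\bigl(a(t_1,t_2),\,b(t_3,\ldots,t_n)\bigr)\in(\lambda X)_n.$$
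Each component is degenerate, so $x$ is thin. Proposition \ref{P:cup}
applies with $J_1=\{1,2\}$ and $J_2=\{3,\ldots,n\}$. \sqbox

\section{Thin elements as composites of one array}

Suppose first that $\C$ is a cubical $\omega$-groupoid with connections,
so that every $\circ_i$ is a groupoid structure. We use the following
results of \cite{BH81}. Inverses of thin elements are thin. Every
\emph{box} (a shell with one face omitted) has a unique thin filler, and
if all faces of the box are thin, so is the remaining face of this
filler.

\begin{theorem}\label{T:gpd}
In a cubical $\omega$-groupoid with connections, every thin element is
the composite of a degenerate $4\times\cdots\times4$ array.
\end{theorem}

\Proof Let $x\in\C_n$ be thin; we may assume $n\ge2$. Define a cellular
map $\mu:I\times[0,3]\to[0,3]$ by
$$\mu(u,v)=\begin{cases}u\vee v&(0\le v\le1),\\ v&(1\le v\le2),\\
2+(u\wedge(v-2))&(2\le v\le3),\end{cases}$$
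and define $g=(g_1,\ldots,g_{n-1}):Q=[0,4]^n\to Q'=[0,3]^{n-1}$ by
$$g_j=\mu\bigl(t_j\wedge1,\ (t_{j+1}-1)\vee0\bigr).$$
On a cell where $t_j$ ranges over $[0,1]$ it can occur only in $g_j$,
and we say that it \emph{points right}. If it ranges over another unit
interval it can occur only in $g_{j-1}$, and \emph{points left}. So $g$
is cellular. For any array $b$ on $Q'$ the array $bg$ is degenerate, and
we shall find one with $[bg]=x$.

For a face $\rho$ of $Q$ of dimension $k\le n-2$, let $p<q$ be the first
two indices for which the coordinate is fixed on $\rho$, and put
$h(\rho)=p+q$. Let $\kappa(\rho)$ be the $k$-cell of $\rho$ on which the
free coordinates $t_j$ range over $[0,1]$ for $j<q$ and over $[2,3]$ for
$j>q$.

\begin{lemma}\label{L:triang}
The image $g\kappa(\rho)$ is a $k$-cell. If a $k$-cell $\kappa$ of a
$k$-dimensional face $\tau$ has the same image, then either
$h(\tau)<h(\rho)$, or $\tau=\rho$ and $\kappa=\kappa(\rho)$.
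\end{lemma}

\Proof On $\kappa(\rho)$ the coordinate $g_p$ is constant, and the other
$g_j$ with $j<q$ range over $[0,1]$ or $[2,3]$. For $j\ge q$, $g_j$
ranges over $[1,2]$, is a constant $\le1$, or is a constant $\ge2$,
according as $t_{j+1}$ is free, $0$ or $4$ on $\rho$. So the image is a
$k$-cell.

The $k$ variables of $\kappa$ must occur one in each non-constant $g_j$,
in order. No variable $t_j$ with $j\ge q$ points right, since $g_j$ would
then range over $[0,1]$ or $[2,3]$. Hence the $g_j$ with $j\ge q$ show
that $\kappa$ and $\kappa(\rho)$ agree in the coordinates after the
$q$th. Therefore $\tau$ has exactly two fixed coordinates among the
first $q$, with indices $p'<q'\le q$, say. The variables
$t_1,\ldots,t_{p'-1}$ are successively forced to point right, so
$g_1,\ldots,g_{p'-1}$ are non-constant and $p'\le p$.

Thus $h(\tau)\le h(\rho)$. If equality holds, $\tau$ and $\rho$ have the
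same free coordinates, and those before $t_q$ must all point right. The
parity of $g_p$ then determines the fixed value of $t_p$, and that of
$t_q$ is determined by whether $g_{q-1}\le1$ or $g_{q-1}\ge2$. So
$\tau=\rho$ and $\kappa=\kappa(\rho)$. \sqbox

Returning to the theorem, we lift $x$ to an $\omega$-groupoid in which
all shells can be filled. Let $\C'$ consist of the elements of $\C$ whose
faces of dimension $\ge n$, proper or not, are all thin. It is a
sub-$\omega$-groupoid containing $x$. Its boxes have fillers, which are
unique in dimensions $\ge n$. Let $v$ be a vertex of $x$ and put
$$\E_k=\{z\in\C'_{k+1}:\del_1^-z=\eps_1^kv\}.$$
With the operations in directions $2,3,\ldots$, this is a cubical
$\omega$-groupoid with connections, and $\del_1^+:\E\to\C$ is a morphism.
A $k$-shell in $\E$, together with $\eps_1^kv$, is a box in $\C'$. So it
has a filler, which is unique if $k\ge n-1$.

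There is an $e\in\E_n$ with $\del_1^+e=x$. To see this, prescribe the
constant cube on $0\times I^n$, the cube $x$ on $1\times I^n$, and
$\eps_1v$ on the edge over the chosen vertex. The cube $I^n$ is obtained
from this vertex by filling a sequence of boxes, and we fill the
corresponding boxes in $I\times I^n$.

We now construct an array $b$ in $\E$ on $Q'$, skeleton by skeleton, so
that for each face $\rho$ of $Q$ the composite $[bg|\rho]$ is the
corresponding face $e_\rho$ of $e$. This is possible for vertices, whose
images are distinct by Lemma \ref{L:triang}. Given $b$ on the
$(k-1)$-skeleton, fill the $k$-cells arbitrarily. For $\dim\rho=k$ the
elements $[bg|\rho]$ and $e_\rho$ have the same shell, so they are equal
if $k\ge n-1$.

If $k\le n-2$ we make corrections. In a groupoid, any one entry of an
array can be changed, keeping its shell, so that the composite becomes
any prescribed element with the same shell as before. One simply cancels
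the other layers, one direction at a time. Take the $k$-dimensional
faces $\rho$ in order of decreasing $h(\rho)$, and change $b$ on
$g\kappa(\rho)$ so that $[bg|\rho]=e_\rho$. By Lemma \ref{L:triang} this
alters just one entry of $bg|\rho$ and does not affect the faces already
treated. Finally $[bg]=e$, and applying the morphism $\E\to\C$ completes
the proof. \sqbox

Without inverses there is an exact criterion in low dimensions.

\begin{theorem}\label{T:low}
If $x\in\C_n$ is array-thin, then $x$ lies in the image of a morphism
$\lambda X\to\C$ with $X$ a free $(n-1)$-category. The converse holds
for $n\le3$ and fails for every $n\ge4$.
\end{theorem}

\Proof Let $K$ be the cubical set with connections generated inside $\C$
by $\C_{n-1}$. By the Eilenberg--Zilber property \cite[Section 1]{DKLS},
$K$ is built by attaching cubes of dimension less than $n$ along their
boundaries. Let $M$ be left adjoint to $\lambda$, regarded as a functor
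to cubical sets with connections. It turns the attachment of a $k$-cube
into the free adjunction of a $k$-cell \cite[Theorem 1.3]{ABS}, so $MK$
is a free $(n-1)$-category. The inclusion of $K$ factors through a
morphism $\lambda MK\to\C$. A degenerate $n$-dimensional array lies in
$K$, and so its composite lifts to $\lambda MK$.

The failure of the converse for $n\ge4$ is Theorem \ref{T:sharp}(ii).
For $n\le3$ we may assume $\C=\lambda X$, so that $x$ is thin. The case
$n=1$ is trivial. For $n=2$, let $x$ have top $a$, right side $b$, left
side $c$ and bottom $d$. Then $ab=cd$ in a free category, so there is a
$w$ with either $a=cw$, $d=wb$, or $c=aw$, $b=wd$. Accordingly
$$x=\Gamma_1^-c\circ_2\eps_1w\circ_2\Gamma_1^+b\qquad\text{or}\qquad
x=\Gamma_1^-a\circ_1\eps_2w\circ_1\Gamma_1^+d.$$

For $n=3$ we study 2-dimensional arrays up to rearrangement, as is done
for free double categories in \cite{DP}. To \emph{pad} an array is to
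insert layers of identities between its layers or at its ends. Any two
paddings of an array have a common padding, and a padding of a face of an
array extends to the whole array. Hence two degenerate arrays can be
padded and stacked, to form one degenerate array, whenever the faces to
be joined are paddings of the same array.

The \emph{word} of a row in a 2-dimensional array is obtained by reading
the entries in direction 2, omitting those in $\im\eps_2$, and replacing
each remaining entry of the form $\eps_1e$ by the two letters
$\Gamma_1^+e,\Gamma_1^-e$. (An empty word records the left edge of the
row.) Two arrays are \emph{row-equivalent} if they have the same sequence
of row words. \emph{Column-equivalence} is defined by interchanging the
directions. Let $\equiv$ be the equivalence relation generated by these
two. It identifies an array with its paddings. Equivalent arrays have the
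same composite, and the same sequence of non-identity edges along each
side.

\begin{lemma}\label{L:move}
If $a\equiv b$, there is a degenerate 3-dimensional array with composite
$\eps_2[a]$ whose initial and final faces in direction 2 are paddings of
$a$ and $b$ respectively.
\end{lemma}

\Proof Reversing the order of the directions preserves the laws, and
fixes direction 2 in dimension 3. By this symmetry and by stacking, we
may suppose $a$ and $b$ row-equivalent. Call consecutive letters
$\Gamma_1^+e,\Gamma_1^-e$ of a word a \emph{pair}; distinct pairs are
disjoint. A \emph{placement} assigns a column number to each letter of
each row word, subject to two conditions:
\begin{enumerate}[(i)]
\item the numbers increase strictly along each word, except that the
letters of a pair may have the same number;
\item for adjacent rows, the $k$th letter of the upper row with
non-identity bottom edge and the $k$th letter of the lower row with
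non-identity top edge have the same number.
\end{enumerate}
A placement determines an array: put $\eps_1e$ where a pair coincides,
and identities for $\circ_2$ in the empty places. After padding, $a$ and
$b$ have the same width and come from placements $p\ge q$ with even
values. Then $p_h=\max(p-h,q)$ is a placement for $h=0,1,\ldots$, equal
to $q$ for large $h$. We construct one layer of the required array for
each step from $p_h$ to $p_{h+1}$.

In such a step each letter stays put or moves one place to the left.
Consecutive letters which do not form a pair are always at least two
places apart, so no place is used by both of them during the step. If
both letters of a pair move, their distance is even, so either they use
different places or they move as the single entry $\eps_1e$. When an entry
$z$ moves from place $r$ to place $r-1$, put $\Gamma_2^+z$ at $r-1$ and
$\Gamma_2^-z$ at $r$. Where an entry $z$ is unchanged, put $\eps_2z$. Two
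cases remain, and in each we use the rule for the moving letter with one
cube replaced.
\begin{itemize}
\item If $\Gamma_1^+e$ leaves a stationary partner at $r$, the cube at
$r$ is $e((t_1\wedge t_2)\vee t_3)$.
\item If $\Gamma_1^-e$ joins a stationary partner at $r-1$, the cube at
$r-1$ is $e((t_1\vee t_2)\wedge t_3)$.
\end{itemize}
All these cubes are degenerate. Putting $t_2=0,1$ gives the arrays of
$p_h$ and $p_{h+1}$, and putting $t_3=0,1$ shows that neighbours in a row
fit. On the faces $t_1=0,1$, a non-identity edge $e$ contributes
$\eps_1e$ if its letter stays and $\Gamma_1^+e,\Gamma_1^-e$ if it moves,
and all other squares are constant. So adjacent rows fit, by (ii). The
composite of the layer is thin and has the shell of $\eps_2[a]$, so it
is $\eps_2[a]$. \sqbox

\begin{lemma}\label{L:section}
Let $\C=\lambda X$ with $X$ a free 2-category. One can assign to each
$a\in\C_2$ an $\equiv$-class $S(a)$ of arrays with composite $a$, so that
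whenever $a\circ_ib$ is defined there are members of $S(a)$ and $S(b)$
which fit together in direction $i$ to form a member of $S(a\circ_ib)$.
\end{lemma}

\Proof Let $\D_0=\C_0$, let $\D_1$ be the free category on the
non-identity edges of $\C$, and let $\D_2$ be the set of
$\equiv$-classes. If the bottom of $a$ equals the top of $b$ in $\D_1$,
pad the arrays with columns until they fit, and stack them. Up to
row-equivalence, the result depends only on the row-equivalence classes
of $a$ and $b$. Column-equivalent arrays have identical tops and bottoms,
so the same padding serves for both, and the results are
column-equivalent. Thus $\circ_1$ is well defined on $\D_2$, and so is
$\circ_2$.

A composable triple, or $2\times2$ block, of classes has representatives
which all fit together; for the block, pad first with rows and then with
columns. So $\D$ is a double category. For a path $e$, viewed as a
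1-dimensional array, let $\Gamma_1^+e$ and $\Gamma_1^-e$ be the classes
of $e(t_1\wedge t_2)$ and $e(t_1\vee t_2)$. The transport laws are
immediate. When these two arrays are put side by side, every row has the
word of $\eps_1e$, so $\Gamma_1^+e\circ_2\Gamma_1^-e=\eps_1e$. The other
cancellation law is symmetrical.

Composition of arrays is now a morphism $\D\to(\C_0,\C_1,\C_2)$ of double
categories with connections. These are equivalent to 2-categories
\cite{Sp,BM}, so the morphism corresponds to a 2-functor $Y\to X$,
bijective on objects and surjective on 1-cells. For composable edges
$e,e'$, take the thin square with top $e$, right side $e'$, bottom $ee'$
and left side an identity, and follow it by $\Gamma_1^-e'$. This row has
top $(e,e')$ and bottom $(ee',1)$, and its composite is an identity. Such
rows and their duals convert any path to its composite and back. Hence
every 2-cell between the images of two 1-cells of $Y$ lifts to a 2-cell
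between them. As $X$ is free, lifting its generators gives a section
$X\to Y$, and the corresponding map $S:\C_2\to\D_2$ has the required
property. \sqbox

We can now finish the proof of Theorem \ref{T:low}. Let $x\in\C_3$ be
thin and put $w=\psi_2x$. Then
$$w=(\eps_2\del_2^-w\circ_1\Gamma_1^+\del_1^+w)\circ_2
(\Gamma_1^-\del_1^-w\circ_1\eps_2\del_2^+w).$$
Indeed, the two brackets are composable because
$\del_1^+\Psi x=\del_1^-\Psi x$; both sides are thin; and they have the
same shell because $\del_3^\pm w\in\im\eps_2$. Combining this with (H4)
for $j=2$ gives $x=x_1\circ_2x_2\circ_2x_3\circ_2x_4$, where the factors
have the respective forms
$$\eps_2a\circ_3\Gamma_2^+b,\qquad \eps_2a\circ_1\Gamma_1^+b,\qquad
\Gamma_1^-b\circ_1\eps_2a,\qquad \Gamma_2^-b\circ_3\eps_2a.$$
For the first, choose $\tilde a\in S(a)$ and $\tilde b\in S(b)$ as in
Lemma \ref{L:section}. Join the arrays $\tilde a(t_1,t_3)$ and
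$\tilde b(t_1,t_2\wedge t_3)$ in direction 3, letting $t_2$ range over
the width of $\tilde b$. This gives a degenerate array with composite
$x_1$, by the transport law, and its faces in direction 2 belong to
$S(a)$ and $S(a\circ_2b)$. In the same way each $x_i$ is the composite of
a degenerate array whose faces in direction 2 belong to
$S(\del_2^\pm x_i)$. Insert arrays from Lemma \ref{L:move} between these
four, pad and stack. The result is a degenerate array with composite $x$.
\sqbox

A thin $n$-cube of $\lambda X$ involves only cells of $X$ of dimension
less than $n$ \cite[Section 9]{ABS}. Hence

\begin{Corollary}
The thin $n$-cubes in the nerves of all free $\omega$-categories are
array-thin if and only if $n\le3$. \sqbox
\end{Corollary}

For ordered sets the question can be settled in all dimensions at once.

\begin{prop}
All thin elements in the nerve of an ordered set $X$ are array-thin if
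and only if every interval of $X$ is totally ordered.
\end{prop}

\Proof If a square comes from a free category, its two middle vertices
are comparable. So the condition is necessary, by Theorem \ref{T:low}.

If it holds, every cube $\{0,1\}^n\to X$ factors through a monotone
bijection $\phi:\{0,1\}^n\to\{1,\ldots,N\}$, where $N=2^n$. It is enough
to treat $\phi$, with $n\ge2$. Extend $\phi$ to $I^n$ so as to be affine
in each variable; its partial derivatives lie in $[1,N]$. Divide the
$j$th factor of $I^n$ into equal steps $h_j$, chosen so that
$$N(h_1+\cdots+h_{j-1})<h_j\quad(3\le j\le n),\qquad
N(h_1+\cdots+h_n)<1.$$
Labelling each vertex by the integer part of $\phi$ gives an array with
the required composite. In any one cell, the ranges of $\phi$ on the
faces with directions $1,2$ are pairwise disjoint and lie in an interval
of length less than $1$. So the label is constant on all these squares
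except possibly one, on which it takes two values. The entry therefore
depends on $t_1,t_2$ only through one of $t_1$, $t_2$, $t_1\wedge t_2$,
$t_1\vee t_2$, and it is degenerate. \sqbox

\noindent\textbf{Remark } For $n\ge4$ we have not found a criterion for
an individual thin element of an arbitrary $\C$ to be array-thin. The
example in Theorem \ref{T:sharp}(ii) shows that the property is not even
preserved by products.

\section{Thin structures and preconnections}

Now let $\C$ be a cubical $\omega$-category (or $m$-category) for which
no connections are given. If connections have been chosen in dimensions
below $n$, the shells $\bGamma_i^\alpha a$ for $a\in\C_{n-1}$ and the
commutative $n$-shells are defined. A \emph{thin structure} on $\C_n$ is
a map $\theta$ from commutative $n$-shells to $\C_n$ which preserves
faces, identities and compositions. By \cite[Theorem 3.1]{H05}, the
formula $\Gamma_i^\alpha a=\theta\bGamma_i^\alpha a$ gives a bijection
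from thin structures to extensions of the connections to dimension $n$,
and the image of $\theta$ is the set of thin elements. A thin structure
on $\C$ will mean a succession of these in all dimensions.

By \emph{preconnections} we mean operations $G_i^\alpha$ which satisfy
all the laws for connections except possibly
\begin{equation}\label{E:GG}
\Gamma_i^\alpha\Gamma_j^\beta=\Gamma_{j+1}^\beta\Gamma_i^\alpha\quad(i<j),
\qquad \Gamma_i^\alpha\Gamma_i^\alpha=\Gamma_{i+1}^\alpha\Gamma_i^\alpha.
\end{equation}
These laws are not redundant. For an example, take the nerve of the
monoid $\mathbb N$ up to dimension 3, and give each 3-cube an extra
integer label. Let labels add under composition and be zero on identities
and connections. The function $\delta(a)=\del_1^+a-\del_1^-a$ on squares
is additive and vanishes on identities. So changing the label of
$\Gamma_1^\pm a$ to $\pm\delta(a)$ gives preconnections. For an edge $e$,
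the elements $G_1^+G_1^+e$ and $G_2^+G_1^+e$ have labels $e$ and $0$.

Given preconnections, let $\bar\psi_j$ and $\bar\Psi$ be the folding
operations formed from them, and put
$T_n=\{x\in\C_n:\bar\Psi x\in\im\eps_1\}$. Call an element $a$
\emph{$i$-globular} if $\del_j^\pm a\in\im\eps_i^{\,j-i}$ for all $j>i$,
that is, if fixing $t_j$ makes it independent of $t_i,\ldots,t_{j-1}$.

\begin{theorem}\label{T:pre}
Let $\C$ be a cubical $\omega$-category (or $m$-category) with
preconnections $G_i^\alpha$. There is exactly one set of connections on
$\C$ such that $\Gamma_i^\alpha a=G_i^\alpha a$ whenever $a$ is
$i$-globular. Its thin elements are the members of the sets $T_n$. In
particular, $\C$ has a thin structure if and only if it has
preconnections.
\end{theorem}

\Proof We first note how much of the argument of \cite{H05} is
independent of \eqref{E:GG}.

\begin{lemma}\label{L:T}
The set $T_n$ contains the identities and is closed under composition,
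and its members are determined by their shells.
\end{lemma}

\Proof The formulae for $\psi_j\eps_i$, $\psi_j\Gamma_j^\alpha$ and
$\del_i^\alpha\psi_j$ in \cite[Proposition 3.3(i)]{ABS}, and the formula
(H4), are derived without \eqref{E:GG}. So they hold for preconnections.
The same is true of the following formulae from the proof of
\cite[Proposition 2.2(ii)]{H05}, which come from the transport and
cancellation laws:
\begin{align*}
\bar\psi_j(a\circ_ib)&=\bar\psi_ja\circ_i\bar\psi_jb\qquad(i\ne j,j+1),\\
\bar\psi_j(a\circ_jb)&=(\bar\psi_ja\circ_{j+1}\eps_j\del_{j+1}^+b)\circ_j
(\eps_j\del_{j+1}^-a\circ_{j+1}\bar\psi_jb),\\
\bar\psi_j(a\circ_{j+1}b)&=(\eps_j\del_j^-a\circ_{j+1}\bar\psi_jb)\circ_j
(\bar\psi_ja\circ_{j+1}\eps_j\del_j^+b).
\end{align*}
Since $\bar\psi_1\ldots\bar\psi_{j-1}\eps_j=\eps_1$, induction on $j$
shows that $\{x:\bar\psi_1\ldots\bar\psi_jx\in\im\eps_1\}$ is closed under
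composition. Also $\bar\psi_j$ preserves $\im\eps_i$ for $j\ge i$, so
$\im\eps_i\subseteq T_n$. Finally, the shell of $x$ determines that of
$\bar\Psi x$, and hence $\bar\Psi x$ itself if $x\in T_n$. Then $x$ is
recovered by (H4). \sqbox

\begin{lemma}\label{L:reduce}
In a cubical $n$-category with connections, each $\Gamma_i^\alpha a$
with $a$ of dimension $n-1$ is a composite of identities, elements
$\Gamma_j^\beta b$ with $j>i$, and elements $\Gamma_i^\alpha a'$ with
$a'$ $i$-globular. The expression depends only on the structure in
dimensions below $n$.
\end{lemma}

\Proof The full folding operation of \cite{ABS} is a product of
operations $\psi_j$, and its values are 1-globular
\cite[Proposition 3.3(iii)]{ABS}. Applying it in the directions
$i,i+1,\ldots$ only, we obtain an $i$-globular element $a'$ from $a$ by
operations $\psi_j$ with $j\ge i$. By (H4), $a$ is a composite of $a'$,
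identities and elements $\Gamma_j^\beta b$ with $j\ge i$. Apply
$\Gamma_i^\alpha$ and use the laws for connections of composites and of
identities. It remains to rewrite the terms
$\Gamma_i^\alpha\Gamma_j^\beta b$ with $j\ge i$. This is done by
\eqref{E:GG} together with
\begin{align*}
\Gamma_i^+\Gamma_i^-b&=\Gamma_{i+1}^-\Gamma_i^+b\circ_{i+2}
\eps_{i+1}\Gamma_i^-b,\\
\Gamma_i^-\Gamma_i^+b&=\eps_{i+1}\Gamma_i^+b\circ_{i+2}
\Gamma_{i+1}^+\Gamma_i^-b.
\end{align*}
In each of these equations both sides are thin. Their faces in directions
$i,i+1,i+2$ agree by substitution and the cancellation law, and their
other faces agree by induction on the dimension of $b$. So the equations
follow from (H2). \sqbox

The uniqueness in Theorem \ref{T:pre} follows from Lemma \ref{L:reduce},
by induction on the dimension and downward induction on $i$. For
existence, suppose that the connections have been constructed in
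dimensions below $n$, where $n\ge2$. Let $\Sigma$ be the set of shells of
members of $T_n$. By Lemma \ref{L:T} it contains the identity shells and
is closed under composition. We claim that it contains every
$\bGamma_i^\alpha a$.

First let $a$ be $i$-globular. Since
$G_j^\beta\eps_j=\eps_{j+1}\eps_j$, we have
\begin{equation}\label{E:fix}
\bar\psi_jz=z\quad\text{whenever}\quad\del_{j+1}^\pm z\in\im\eps_j.
\end{equation}
For $j>i$ the face
$\del_{j+1}^\beta G_i^\alpha a=G_i^\alpha\del_j^\beta a$ lies in
$G_i^\alpha(\im\eps_{j-1})\subseteq\im\eps_j$. Hence
$$\bar\Psi G_i^\alpha a=\bar\psi_1\ldots\bar\psi_iG_i^\alpha a
=\bar\psi_1\ldots\bar\psi_{i-1}\eps_ia=\eps_1a,$$
and $G_i^\alpha a\in T_n$. The faces of this element which involve
preconnections are $G_{i-1}^\alpha\del_j^\beta a$ for $j<i$ and
$G_i^\alpha\del_j^\beta a$ for $j>i$. Here $\del_j^\beta a$ is
$(i-1)$-globular in the first case and $i$-globular in the second, so $G$
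may be replaced by $\Gamma$. Thus $G_i^\alpha a$ has shell
$\bGamma_i^\alpha a$, which is therefore in $\Sigma$. The claim for
general $a$ follows by downward induction on $i$, on applying Lemma
\ref{L:reduce} in $\square\C_{n-1}$.

By (H1) and (H3), $\Sigma$ contains every commutative shell. By Lemma
\ref{L:T}, sending such a shell to its unique filler in $T_n$ is a thin
structure. The resulting connections agree with the $G_i^\alpha$ on
$i$-globular elements, and their thin elements lie in $T_n$.

Conversely let $x\in T_n$, and let $x'$ be its full folding with respect
to the new connections. This is a composite of $x$ and degenerate
elements, so $x'\in T_n$. It is 1-globular, so
$x'=\bar\Psi x'\in\im\eps_1$ by \eqref{E:fix}. Hence $x$ is thin, by (H4)
and (H1). This completes the induction. \sqbox

\begin{Corollary}
Let $\C$ be a cubical $n$-category with connections given in dimensions
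below $n$. For $1\le i<n$, consider the pairs
$G_i^+,G_i^-:\C_{n-1}\to\C_n$ satisfying the laws for
$\Gamma_i^+,\Gamma_i^-$ other than \eqref{E:GG}, and let $P_i$ be the set
of their restrictions to $i$-globular elements. Then restriction of
connections is a bijection from the thin structures on $\C_n$ to
$P_1\times\cdots\times P_{n-1}$.
\end{Corollary}

\Proof Apart from \eqref{E:GG}, no law involves connections into $\C_n$
with two different indices. So pairs chosen independently for each $i$
form, with the given lower connections, a set of preconnections. Apply
Theorem \ref{T:pre}, which by uniqueness leaves the lower connections
unchanged. \sqbox

\begin{thebibliography}{99}

\bibitem{ABS} F.A. Al-Agl, R. Brown and R. Steiner, Multiple categories:
the equivalence of a globular and a cubical approach, \emph{Adv. Math.}
170 (2002) 71--118.

\bibitem{B} R. Brown, Crossed complexes and homotopy groupoids as non
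commutative tools for higher dimensional local-to-global problems,
arXiv:math/0212274.

\bibitem{BH81} R. Brown and P.J. Higgins, On the algebra of cubes,
\emph{J. Pure Appl. Algebra} 21 (1981) 233--260.

\bibitem{BM} R. Brown and G.H. Mosa, Double categories, 2-categories,
thin structures and connections, \emph{Theory Appl. Categ.} 5 (1999)
163--175.

\bibitem{DP} R. Dawson and R. Par\'e, What is a free double category
like?, \emph{J. Pure Appl. Algebra} 168 (2002) 19--34.

\bibitem{DKLS} B. Doherty, K. Kapulkin, Z. Lindsey and C. Sattler,
Cubical models of $(\infty,1)$-categories, \emph{Mem. Amer. Math. Soc.}
297 (2024).

\bibitem{GM} M. Grandis and L. Mauri, Cubical sets and their site,
\emph{Theory Appl. Categ.} 11 (2003) 185--211.

\bibitem{H05} P.J. Higgins, Thin elements and commutative shells in
cubical $\omega$-categories, \emph{Theory Appl. Categ.} 14 (2005)
60--74. Numbering as in arXiv:math/0408306.

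\bibitem{L} M. Lucas, Cubical $(\omega,p)$-categories, arXiv:1612.07050.

\bibitem{Se} J.-P. Serre, Homologie singuli\`ere des espaces fibr\'es,
\emph{Ann. of Math.} 54 (1951) 425--505.

\bibitem{Sp} C.B. Spencer, An abstract setting for homotopy pushouts and
pullbacks, \emph{Cahiers Topologie G\'eom. Diff\'erentielle} 18 (1977)
409--429.

\bibitem{St} R. Steiner, Thin fillers in the cubical nerves of
omega-categories, \emph{Theory Appl. Categ.} 16 (2006) 144--173.

\end{thebibliography}

\end{document}
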